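\documentclass[preprint,amsmath,amssymb]{revtex4}
\usepackage{bm}
\begin{document}

\title{Electromagnetic Dalitz transitions of the $(b\bar c)$ system beyond the quark model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the transitions $B_c^*(nS)\to B_c(n'S)e^+e^-$ and $B_c(nS)\to B_c^*(n'S)e^+e^-$ in potential nonrelativistic QCD. The transition form factor is derived through relative order $v^2$ for unequal quark masses, arbitrary confining and spin-orbit potentials, and a virtual photon. The decay width is obtained in closed form at next-to-leading order in QED. Charm-mass dependence is almost eliminated by relating the ground-state form factor to the lattice amplitude for $J/\psi\to\eta_c\gamma$. With the recently measured $B_c^*$ mass we find $F(0)=0.335(26)$~GeV$^{-1}$, $\Gamma(B_c^*\to B_c\gamma)=72(13)$~eV and $\Gamma(B_c^*\to B_ce^+e^-)=0.38(7)$~eV. The ratio of the two widths is $5.254(1)(46)\times10^{-3}$, where the first error is theoretical and the second comes from the measured mass. The hindered transitions are obtained at their leading order, with much larger errors.
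\end{abstract}

\maketitle

\section{Introduction}

The $B_c$ meson was discovered by the CDF Collaboration in 1998 \cite{CDF}, and two $2S$ peaks were later resolved by CMS and LHCb \cite{2S}. The vector ground state was observed only in 2026, when ATLAS measured \cite{ATLAS}
\begin{equation}
M_{B_c^*}-M_{B_c}=64.5\pm1.4\,^{+1.0}_{-1.4}\ {\rm MeV}.
\label{atlas}
\end{equation}
This splitting is too small for pion emission, so the $B_c^*$ decays through $B_c^*\to B_c\gamma$ and the Dalitz mode $B_c^*\to B_ce^+e^-$. With the phase space known, the uncertainty in both rates lies in one form factor $F(q^2)$.

The Dalitz widths have been calculated in three models, each at lowest order in QED and without an error estimate. For the ground state, Ke {\it et al.} \cite{Ke} found $0.086$~eV in a Bethe-Salpeter (BS) approach. Patnaik, Dash, Kar and Barik \cite{Patnaik} found $0.0071$~eV in the relativistic independent quark (RIQ) model. The latest BS calculation, by Wang {\it et al.} \cite{Wang}, gives $0.186$~eV. For the real photon, Wan \cite{Wan} has used Eq.~(\ref{atlas}) in a Salpeter model to obtain $|F(0)|=0.285$~GeV$^{-1}$, with numerical and kinematic errors only. A QCD sum rule gives the coupling to $30\%$ \cite{ZGW}, and a recent light-front width is $39^{+23}_{-17}$~eV \cite{Chang}.

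The main difficulty is that $F$ depends strongly on the charm mass and receives relativistic corrections of about $20\%$. Such corrections have been evaluated for real photons in models with an assumed Lorentz structure of confinement \cite{EFG,OBM}. Brambilla, Jia and Vairo \cite{BJV} derived them in potential nonrelativistic QCD (pNRQCD) for a quark and its own antiquark, and Pineda and Segovia \cite{PS} refined the numerical analysis.

We extend the pNRQCD result to unequal masses and charges and to virtual photons. A term containing the spin-orbit potential, which cancels in quarkonium, then survives. Its size can be inferred from $P$-wave fine structure, and the charm magnetic moment can be taken from lattice QCD \cite{HPQCD}. This fixes $F(0)$ with an estimated error of $8\%$, without a model wave function. We also integrate the $O(\alpha)$ correction to the Dalitz width analytically. That correction is known for $\pi^0\to\gamma e^+e^-$ \cite{LS} and $\Sigma^0\to\Lambda e^+e^-$ \cite{HL}, and in the soft-photon approximation for vector-meson conversion decays \cite{KS}.

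Section II contains the derivation of the form factor and the width. Section III gives the numerical results and compares them with earlier work, and Sec.~IV concludes. The radial matrix elements are treated in the Appendix.

\section{Transition matrix element, transition form factor and decay width in pNRQCD}

For a transition between a vector state of polarization $\epsilon$ and a pseudoscalar state, in either direction, the current has the form
\begin{equation}
\langle f|J^\mu|i\rangle=iF(q^2)\,\varepsilon^{\mu\nu\rho\sigma}\epsilon_\nu P_{i\rho}P_{f\sigma},\qquad q=P_i-P_f .
\label{current}
\end{equation}
In the rest frame of the parent, $q=(\omega,\bm k)$ and the current is spatial and transverse. It is therefore enough to calculate the response to the field
\begin{equation}
\bm A=\bm a\,e^{i\omega t-i\bm k\cdot\bm x},\qquad \bm a\cdot\bm k=0,\qquad
\bm E=-i\omega\bm A,\qquad \bm B=\bm b\,e^{i\omega t-i\bm k\cdot\bm x},
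\end{equation}
where $\bm b=-i\bm k\times\bm a$ and $\omega^2=k^2+q^2$. We absorb the unit charge in $\bm A$.

Let the constituents have masses $m_j$, charges $e_j$ and anomalous moments $\kappa_j=2\alpha_s(m_j)/3\pi$. Define $M=m_1+m_2$, $\mu=m_1m_2/M$, $\bm r=\bm x_1-\bm x_2$ and $\bm\pi_j=\bm p_j-e_j\bm A_j$, where a subscript on a field means that it is evaluated at $\bm x_j$. The Hamiltonian is
\begin{equation}
H=\sum_j\frac{\bm\pi_j^2}{2m_j}+V(r)+U(r)\,\bm S_1\cdot\bm S_2+H_B+H_E+H_{LS}+\dots,
\label{H}
\end{equation}
with
\begin{align}
H_B&=-\sum_j\frac{e_j}{2m_j}\Big[(1+\kappa_j)\bm\sigma_j\cdot\bm B_j
-\frac{\{\bm p_j^2,\bm\sigma_j\cdot\bm B_j\}+\kappa_j(\bm\sigma_j\cdot\bm p_j\,\bm B_j\cdot\bm p_j+{\rm h.c.})}{4m_j^2}\Big],\\
H_E&=-\sum_j\frac{e_j(1+2\kappa_j)}{8m_j^2}\,\bm\sigma_j\cdot(\bm E_j\times\bm p_j-\bm p_j\times\bm E_j),\\
H_{LS}&=\frac{\bm\sigma_1}{2m_1r}\cdot\Big[W_1(r)\,\bm r\times\Big(\frac{\bm\pi_1}{m_1}-\frac{\bm\pi_2}{m_2}\Big)-\frac{V'(r)}{2}\,\bm r\times\frac{\bm\pi_1}{m_1}\Big]+(1\leftrightarrow2).
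\end{align}
The coefficients in $H_B$ and $H_E$ are fixed by Lorentz invariance \cite{Manohar}. $H_{LS}$ is the general spin-orbit interaction of QCD at order $1/m^2$ after the Gromes relation is imposed \cite{EF}. The functions $V$ and $W_j$ are left arbitrary. One-gluon exchange would give $W_j=V'$.

At order $1/m^2$ the spin-dependent potentials contain the photon only through $\bm\pi_j$. The reasoning follows Ref.~\cite{BJV}. These potentials arise at second order in the $1/m$ expansion about static sources, through excited states of the gluon field. The electromagnetic Pauli term does not act on the gluon field and cannot excite such states. The only other $1/m$ operator containing $\bm A$ is the kinetic term, whose matrix elements between different gluonic states are linear in $\bm\pi_j$. Neither statement requires equal masses or opposite charges.

We use the standard counting, in which $H_0=T+V$ with $T=\bm p^2/2\mu$ is the leading Hamiltonian, $p\sim1/r\sim mv$, and $k,\omega\lesssim mv^2$. We neglect relative corrections of order $v^4$, gluonic corrections to the $1/m^3$ operators (of relative size $\alpha_s^2v^2$ or $\Lambda_{\rm QCD}^2/m^2$), and the coupling of the photon to sea quarks.

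The dots in Eq.~(\ref{H}) stand for spin-independent corrections and the tensor force. The former cannot change the total spin, and they distort singlet and triplet wave functions equally. The latter produces an $O(v^2)$ $D$-wave admixture, which reaches a $^1S_0$ state only through another $O(v^2)$ operator. Neither contributes at our order.

Between $S$ waves the spin-flip amplitude takes the form $-\frac12\sum_jf_j\,\bm\sigma_j\cdot\bm b$. The singlet-triplet matrix elements of $\bm\sigma_1$ and $\bm\sigma_2$ are opposite, so Eq.~(\ref{current}) gives $F=f_1-f_2$, up to a phase and a normalization factor that matters only at order $v^4$. Below, $\langle\cdots\rangle$ is the matrix element from $nS$ to $n'S$, with both radial functions positive at the origin. We write ${\cal O}$ for the overlap of the physical radial functions and define
\begin{equation}
d_l=\frac{e_1}{m_1^l}-\frac{e_2}{m_2^l},\qquad
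\tilde d_l=\frac{e_1\kappa_1}{m_1^l}-\frac{e_2\kappa_2}{m_2^l},\qquad
g=\mu\Big(\frac{e_1}{m_1^2}+\frac{e_2}{m_2^2}\Big).
\end{equation}
The commutators $[H_0,r^2]=-i(\bm r\cdot\bm p+\bm p\cdot\bm r)/\mu$ and $[H_0,\bm r\cdot\bm p+\bm p\cdot\bm r]=-2i(\bm p^2/\mu-rV')$ give
\begin{equation}
\langle\bm r\cdot\bm p+\bm p\cdot\bm r\rangle=-i\mu\omega\langle r^2\rangle,\qquad
\langle rV'\rangle=\frac{\langle p^2\rangle}{\mu}+\frac{\mu\omega^2}{2}\langle r^2\rangle .
\label{virial}
\end{equation}
Here the level spacing has been identified with $\omega$, from which it differs by $O(mv^4)$.

There are four contributions to $f_1$. Relative to the center of mass the constituents sit at $\mu\bm r/m_1$ and $-\mu\bm r/m_2$. Expanding the plane wave in $H_B$ and averaging over angles gives the first,
\begin{equation}
f_1^B=\frac{e_1}{m_1}\Big[(1+\kappa_1)\Big({\cal O}-\frac{\mu^2k^2\langle r^2\rangle}{6m_1^2}\Big)-\frac{(3+\kappa_1)\langle p^2\rangle}{6m_1^2}\Big].
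\end{equation}
In $H_E$ we need $\langle\{e^{-i\bm k\cdot\bm x_1},\bm p_1\}\rangle=-i(\mu/3m_1)\bm k\langle\bm r\cdot\bm p+\bm p\cdot\bm r\rangle$, up to a term proportional to ${\cal O}$ whose effect is $O(v^4)$. The first of Eqs.~(\ref{virial}) then gives
\begin{equation}
f_1^E=\frac{e_1}{m_1}(1+2\kappa_1)\frac{\mu^2\omega^2\langle r^2\rangle}{12m_1^2}.
\end{equation}
The third contribution comes from the terms of $H_{LS}$ linear in $\bm A$. The angular averages of $\bm r\times\bm A_1$ and $\bm r\times\bm A_2$ are $\mu r^2\bm b/3m_1$ and $-\mu r^2\bm b/3m_2$, so
\begin{equation}
f_1^{LS}=\frac{g\langle rW_1\rangle}{3m_1}-\frac{e_1}{m_1}\frac{\mu\langle rV'\rangle}{6m_1^2}.
\end{equation}

The fourth comes from the recoil of the daughter, which has momentum $\bm P=-\bm k$. The part of $H_{LS}$ that depends on $\bm P$ is
\begin{equation}
-\frac{V'}{4Mr}\,\bm\Sigma\cdot(\bm r\times\bm P)=i[H_0,\chi],\qquad
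\chi=\frac{\bm\Sigma\cdot(\bm p\times\bm P)}{4M},\qquad
\bm\Sigma=\frac{\bm\sigma_1}{m_1}-\frac{\bm\sigma_2}{m_2}.
\end{equation}
The moving state is thus $(1-i\chi)|f\rangle$, which is the usual Wigner rotation \cite{KF}. It lets the convection term $-d_1\bm a\cdot\bm p$ flip the spin, with amplitude $\langle i\chi(-d_1\bm a\cdot\bm p)\rangle=d_1\langle p^2\rangle\,\bm\Sigma\cdot\bm b/12M$. Hence
\begin{equation}
f_1^{\rm rec}=-\frac{d_1\langle p^2\rangle}{6Mm_1}.
\end{equation}

We add the four terms, eliminate $\langle rV'\rangle$ with Eq.~(\ref{virial}), and use $\omega^2=k^2+q^2$:
\begin{equation}
f_1=\frac{e_1}{m_1}\Big[(1+\kappa_1){\cal O}-\frac{(4+\kappa_1)\langle p^2\rangle+\mu^2(k^2-\kappa_1q^2)\langle r^2\rangle}{6m_1^2}\Big]
-\frac{d_1\langle p^2\rangle}{6Mm_1}+\frac{g\langle rW_1\rangle}{3m_1}.
\label{f1}
\end{equation}
Exchanging the labels, under which $d_1\to-d_1$ and $g\to g$, gives $f_2$. The transition form factor is therefore
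\begin{equation}
F(q^2)=(d_1+\tilde d_1){\cal O}-c_T\langle T\rangle-\frac{\mu^2}{6}(d_3k^2-\tilde d_3q^2)\langle r^2\rangle
+\frac g3\Big\langle\frac{rW_1}{m_1}-\frac{rW_2}{m_2}\Big\rangle,
\label{F}
\end{equation}
where
\begin{equation}
c_T=\frac\mu3(4d_3+\tilde d_3)+\frac{d_1}{3M}.
\end{equation}
For allowed transitions ($n=n'$), ${\cal O}=1+O(v^4)$. For hindered transitions ($n>n'$), first-order perturbation theory in $U$ gives
\begin{equation}
{\cal O}=\pm\frac{\langle U\rangle}{\omega}=\pm\frac{\sqrt{\Delta_n\Delta_{n'}}}{\omega},
\label{overlap}
\end{equation}
with the upper sign for a vector parent. Here $\Delta_n$ is the $nS$ hyperfine splitting. The last equality holds for a contact interaction, that is, at leading order in $\alpha_s$.

Three known limits check Eq.~(\ref{f1}).
\begin{itemize}
\item For $m_1=m_2=m$ and $e_1=-e_2=e_Q$ we have $g=0$ and
\begin{equation}
F(0)=\frac{2e_Q}{m}\Big[(1+\kappa){\cal O}-\frac{5+\kappa}{6}\frac{\langle p^2\rangle}{m^2}-\frac{k^2\langle r^2\rangle}{24}\Big].
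\label{equal}
\end{equation}
This is the result of Ref.~\cite{BJV}, with the $\kappa v^2$ term retained.
\item For $m_2\to\infty$, $\kappa_1=q^2=0$ and $W_1=V'=Z\alpha/r^2$, we obtain Drake's operator $1-2p^2/3m_1^2-k^2r^2/6+Z\alpha/(3m_1r)$ \cite{Drake}.
\item For the ground state of a hydrogenlike ion, put $k=\omega=0$, $e_2=-Ze_1$, $\kappa_1=\alpha/2\pi$, $W_1=(1+\kappa_1)V'$ and $\langle p^2\rangle=\mu\langle rV'\rangle=(\mu Z\alpha)^2$. Expanding in $z=m_1/m_2$, the ratio of bound to free magnetic moments is
\begin{equation}
1-(Z\alpha)^2\Big[\frac13-\frac z2+\frac{1+Z}{2}z^2\Big]+\frac\alpha\pi(Z\alpha)^2\Big[\frac14-\frac{5z}{12}\Big].
\end{equation}
This is the known result \cite{GH}. It tests the recoil, charge and anomalous-moment terms together.
\end{itemize}

We turn to the width. Let $s=q^2$, $\Delta=M_i-M_f$, $x=s/\Delta^2$ and $\hat\alpha=\alpha/\pi$. The rate for emitting a photon of squared mass $s$ from a parent of spin $J_i$ follows from Eq.~(\ref{current}):
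\begin{equation}
\Gamma_\gamma(s)=\frac{\alpha\,F^2(s)\,k^3(s)}{2J_i+1},\qquad
k^2(s)=k^2(0)(1-x)\Big[1-\frac{s}{(M_i+M_f)^2}\Big].
\label{Gg}
\end{equation}
The radiative width is $\Gamma_\gamma\equiv\Gamma_\gamma(0)$. We define the Dalitz width $\Gamma_{ee}$ to include any additional photon.

At next-to-leading order there are three classes of corrections. Two-photon exchange, and the interference between radiation from the mesons and from the leptons, are odd under $e^+\leftrightarrow e^-$ by Furry's theorem and vanish on integration. Corrections confined to the mesons are absorbed in $F$, apart from terms of relative size $\hat\alpha\Delta^2/m_c^2$. The remaining corrections make up the spectral function of the photon propagator $D(s)/s$, normalized to $D(0)=1$. Current conservation then gives the standard factorized form \cite{KW}
\begin{equation}
\Gamma_{ee}=\int_{4m_e^2}^{\Delta^2}\frac{ds}{s}\,\rho(s)\,\Gamma_\gamma(s),\qquad
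\rho(s)=-\frac1\pi\,{\rm Im}\,D(s+i0).
\label{spectral}
\end{equation}

The bracket in Eq.~(\ref{Gg}) differs from one by less than $3\times10^{-5}$ for the allowed transitions and $3\times10^{-3}$ for the hindered ones, and we drop it. Equation~(\ref{F}) is then linear in $x$, so we may write $F=A+B(1-x)$. It remains to integrate $\rho$ against the weights $(1-x)^p$.

As in the theory of $\tau$ decay \cite{BNP}, we move the integral to a circle. The weights are analytic for $|x|<1$, so Cauchy's theorem gives
\begin{equation}
R_p\equiv\int\frac{ds}{s}\rho(s)(1-x)^p=\oint_{|x|=1}\frac{dx}{2\pi ix}(1-x)^p\,[D(s)-1].
\end{equation}
On the circle $|s|\gg m_e^2$. There $D=1/(1-\Pi)$, with the two-loop vacuum polarization \cite{KSabry}
\begin{equation}
\Pi=\frac{\hat\alpha}{3}\Big(L-\frac53-\frac{6m_e^2}{s}\Big)+\hat\alpha^2\Big(\frac L4+\zeta(3)-\frac5{24}\Big),\qquad L=\ln\frac{-s}{m_e^2}.
\end{equation}
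Collapsing the circle onto the cut gives a beta function,
\begin{equation}
\oint\frac{dx}{2\pi ix}(1-x)^p(-x)^\eta=\frac{\sin\pi\eta}{\pi}\int_0^1dx\,x^{\eta-1}(1-x)^p=\frac{\Gamma(p+1)}{\Gamma(1-\eta)\Gamma(p+1+\eta)}.
\end{equation}
We expand this to second order in $\eta$ and put $h_p=\psi(p+1)-\psi(1)$. The contour averages of $\ln(-x)$ and $\ln^2(-x)$ are then $-h_p$ and $h_p^2-\pi^2/6-\psi'(p+1)$, and that of $1/x$ is $-p$. Inserting these in $D-1=\Pi+\Pi^2+\dots$ yields
\begin{equation}
R_p=\frac{\hat\alpha}{3}\Big(X_p+\frac{6p\,m_e^2}{\Delta^2}\Big)
+\hat\alpha^2\Big[\frac19\Big(X_p^2-\frac{\pi^2}{6}-\psi'(p+1)\Big)+\frac{X_p}{4}+\zeta(3)+\frac5{24}\Big],
\label{Rp}
\end{equation}
with $X_p=\ln(\Delta^2/m_e^2)-h_p-5/3$. The Dalitz width is finally
\begin{equation}
\Gamma_{ee}=\frac{\alpha k^3(0)}{2J_i+1}\big[A^2R_{3/2}+2AB\,R_{5/2}+B^2R_{7/2}\big].
\label{Gee}
\end{equation}
For allowed transitions $|B|\ll|A|$. Then $X\equiv X_{3/2}=2\ln(2\Delta/m_e)-13/3$, and Eq.~(\ref{Gee}) reduces to
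\begin{equation}
\frac{\Gamma_{ee}}{\Gamma_\gamma}=\frac{\hat\alpha}{3}\Big[X+\frac{9m_e^2}{\Delta^2}+\frac45\Delta^2\frac{F'(0)}{F(0)}\Big]
+\hat\alpha^2\Big[\frac{X^2}{9}+\frac X4+\zeta(3)-\frac{2\pi^2}{27}+\frac{40}{81}+\frac5{24}\Big].
\label{R}
\end{equation}

Two published results check Eq.~(\ref{Rp}). With $l=\ln(m_\pi/m_e)$, the $\hat\alpha^2$ coefficient of $2R_3$ is $\frac89l^2-\frac{19}{9}l+2\zeta(3)-\frac{2\pi^2}{27}+\frac{137}{81}$, the Lautrup-Smith correction to the $\pi^0$ Dalitz decay \cite{LS}. At $\Delta=76.96$~MeV we find $1/(1+R_{3/2})=99.450\%$, the zero-slope branching fraction of $\Sigma^0\to\Lambda\gamma$ in Ref.~\cite{HL}.

\section{Numerical results and discussion}

We take $(e_1,e_2)=(2/3,1/3)$ for $c\bar b$, and
\begin{equation}
m_c=1.4(2)\ {\rm GeV},\qquad m_b=4.8(2)\ {\rm GeV},\qquad \kappa_c=0.076,\qquad\kappa_b=0.046 .
\end{equation}
Meson masses and measured widths are from Ref.~\cite{PDG} and Eq.~(\ref{atlas}). The CMS peak separation $\Delta_1-\Delta_2=29.1(1.7)$~MeV \cite{2S} gives $\Delta_2=35.4(2.5)$~MeV.

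For allowed transitions Eq.~(\ref{F}) requires two matrix elements. Neglecting the $O(\alpha_s)$ difference between $W_1$ and $W_2$, we write $\langle rW\rangle=\xi\langle rV'\rangle=2\xi\langle T\rangle$. The Appendix estimates both from measured masses:
\begin{equation}
\langle T\rangle=0.37\ {\rm GeV},\qquad\xi=0.65(20).
\end{equation}

The leading term $e_c(1+\kappa_c)/m_c$ is the same in $B_c$ and in charmonium, so Eq.~(\ref{equal}) can be used to eliminate it. Writing $F_\psi$ for the $J/\psi\to\eta_c$ form factor, we obtain
\begin{equation}
F_{B_c}(0)=\frac12F_\psi(0)-\frac{1+\kappa_b}{3m_b}+c_\psi\langle T\rangle_\psi-(c_T-2\xi c_W)\langle T\rangle_{B_c},
\label{transfer}
\end{equation}
where $c_\psi=e_c(5+\kappa_c)/6m_c^2$ and $c_W=g(1/m_c-1/m_b)/3$. Numerically,
\begin{equation}
(c_\psi,\ c_T,\ c_W)=(0.288,\ 0.375,\ 0.0648)\ {\rm GeV}^{-2}.
\end{equation}
The lattice width $\Gamma(J/\psi\to\eta_c\gamma)=2.219(17)(18)$~keV \cite{HPQCD}, with $k=110.9$~MeV, corresponds to $F_\psi(0)=0.818(5)$~GeV$^{-1}$. Equation~(\ref{equal}) reproduces this value for $m_c=1.39$~GeV, which motivates our central mass. Equation~(\ref{transfer}) gives
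\begin{equation}
F_{B_c}(0)=0.409-0.073+0.106-0.107=0.335(26)\ {\rm GeV}^{-1}.
\label{F0}
\end{equation}

The relativistic corrections of the two mesons nearly cancel. The spin-orbit term, which contributes $+0.031$~GeV$^{-1}$, is needed for this cancellation. As a result, varying $m_c$ by $0.2$~GeV moves $F_{B_c}(0)$ by only $0.003$~GeV$^{-1}$, whereas it moves the nonrelativistic moment by about $0.07$~GeV$^{-1}$.

In units of $10^{-3}$~GeV$^{-1}$, the errors in Eq.~(\ref{F0}) are $23$ from omitted orders, $10$ from $\xi$, $6$ from $\langle T\rangle_{B_c}-\langle T\rangle_\psi$, and $3$ each from $m_c$, $m_b$ and the lattice input. They are added in quadrature. The first is a power-counting estimate and not a bound. The $O(v^2)$ terms lower the leading charm contribution, $0.512$~GeV$^{-1}$, by $0.107$~GeV$^{-1}$, and we take the next term of that geometric series with no credit for cancellation against charmonium. A correction $\Lambda_{\rm QCD}^2/m_c^2$ with $\Lambda_{\rm QCD}=0.3$~GeV has the same size, and its state-independent part drops out of Eq.~(\ref{transfer}).

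The slope from Eq.~(\ref{F}) is $F'(0)=\mu^2(d_3+\tilde d_3)\langle r^2\rangle/6$. The Appendix gives $\langle r^2\rangle=2.8$--$3.1$~GeV$^{-2}$, so $F'(0)/F(0)=0.45$~GeV$^{-2}$, to which we assign a $50\%$ error. In Eq.~(\ref{R}), $X=6.7291$. The lowest order contributes $5.2106\times10^{-3}$, the slope $0.0012\times10^{-3}$ and the radiative correction $0.0426\times10^{-3}$. We obtain
\begin{align}
\Gamma_{ee}/\Gamma_\gamma&=5.254(1)(46)\times10^{-3},\label{Rnum}\\
\Gamma(B_c^*\to B_c\gamma)&=72(11)(6)\ {\rm eV},\\
\Gamma(B_c^*\to B_ce^+e^-)&=0.38(6)(4)\ {\rm eV}.
\end{align}
The first errors are theoretical and the second come from Eq.~(\ref{atlas}). The theoretical error in Eq.~(\ref{Rnum}) covers the slope and the next order in $\alpha$, which a geometric estimate puts at $4\times10^{-7}$. The ratio is practically independent of the normalization (\ref{F0}), and the Dalitz branching fraction is $0.523(5)\%$.

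For the allowed $2S$ transition we use Eq.~(\ref{transfer}) with the same $\langle T\rangle$. Since the state is larger, we take $\xi=0.55$ and double the error. All results are collected in Table~I.

\begin{table}[ht]
\caption{Form factors (in GeV$^{-1}$) and widths (in eV). The last three columns are published Dalitz widths, each evaluated with the masses used in that reference.}
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline\hline
 & \multicolumn{3}{c|}{Present work} & \multicolumn{3}{c|}{$\Gamma_{ee}$ in models}\\
Transition & $F(0)$ & $\Gamma_\gamma$ & $\Gamma_{ee}$ & \cite{Patnaik} & \cite{Ke} & \cite{Wang}\\
\hline
$1^3S_1\to1^1S_0$ & $0.335(26)$ & $72(13)$ & $0.38(7)$ & $0.0071$ & $0.086$ & $0.186$\\
$2^3S_1\to2^1S_0$ & $0.33(5)$ & $12(4)$ & $0.05(2)$ & $0.022$ & -- & --\\
$2^3S_1\to1^1S_0$ & $0.00(4)$ & $\lesssim900$ & $\lesssim9$ & $0.25$ & $1.59$ & $0.663$\\
$2^1S_0\to1^3S_1$ & $-0.09(5)$ & $(2$--$18)\times10^3$ & $15$--$160$ & $0.73$ & $1.65$ & --\\
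\hline\hline
\end{tabular}
\end{table}

The differences from earlier ground-state widths can be traced. The RIQ coupling, $0.34$~GeV$^{-1}$, agrees with ours and gives $\Gamma_\gamma=23$~eV at that model's splitting of $43.6$~MeV \cite{RIQ}. The Dalitz width of Ref.~\cite{Patnaik} then implies a ratio of $3.1\times10^{-4}$, whereas Eq.~(\ref{R}) requires $4.6\times10^{-3}$. The factor of fifteen arises because Eq.~(20) of that paper lacks the $1/q^2$ photon pole of Eq.~(\ref{spectral}).

The BS results of Refs.~\cite{Wang,Wan} correspond to $\Gamma_{ee}\simeq0.28$~eV at the measured splitting. Their form factor lies $0.05$~GeV$^{-1}$ below ours. Ref.~\cite{Wang} also finds $F_\psi\simeq0.74$~GeV$^{-1}$, which is $10\%$ below the lattice value. Through Eq.~(\ref{transfer}) this deficit accounts for $0.04$~GeV$^{-1}$, which is most of the difference.

For the hindered transitions the $O(v^2)$ terms are the leading ones. We use Eq.~(\ref{overlap}) with the spin-averaged spacing $\omega=575$~MeV, and the off-diagonal matrix elements of the Appendix. With $F_+$ for the vector parent and $F_-$ for the pseudoscalar parent, in GeV units,
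\begin{equation}
F_\pm(q^2)=\pm0.037-0.089+0.142\,k^2-0.011\,q^2 .
\label{hind}
\end{equation}
From $q^2=0$ to $q^2=\Delta^2$, $F_+$ runs from $0.00$ to $-0.06$, and $F_-$ from $-0.09$ to $-0.13$. Since $\langle r^2\rangle$ between $2S$ and $1S$ is negative for any potential, and the vector parent emits the harder photon, Eq.~(\ref{F}) also implies
\begin{equation}
F_+(0)-F_-(0)\ge2(d_1+\tilde d_1)\frac{\sqrt{\Delta_1\Delta_2}}{\omega}=0.073\ {\rm GeV}^{-1}.
\end{equation}
At this order the two hindered amplitudes therefore cannot both be as small as the values $0.0105$ and $0.0120$~GeV$^{-1}$ of Ref.~\cite{Wan}.

Quarkonium shows how far the leading order can be trusted. We evaluate the bracket in Eq.~(\ref{equal}) with $(\Delta_1,\Delta_2,\omega)=(62,24,572)$~MeV for $b\bar b$ and $(113,48,605)$~MeV for $c\bar c$. It equals $0.044$ for $\Upsilon(2S)\to\eta_b\gamma$ and $0.039$ for $\psi(2S)\to\eta_c\gamma$, where the measured moduli are $0.041(4)$ and $0.043(3)$. For $\eta_c(2S)\to J/\psi\gamma$, however, it equals $-0.25$, while the lattice width $15.7(5.7)$~keV \cite{BKS} corresponds to a modulus of $0.14(3)$.

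We therefore assign $45\%$ errors to the overlap term and to the combined $\langle T\rangle$ and $\langle r^2\rangle$ terms, and add them linearly. The error of the spin-orbit term is added in quadrature. The last comparison favors the lower part of the $2^1S_0$ range in Table~I, which still exceeds both model predictions by about an order of magnitude. The hindered entries are estimates, and we claim no gain in precision for them. Our formulas also apply to the $3S$ states, whose masses have not been measured.

\section{Summary and Conclusion}

We have derived the form factor for magnetic transitions between $S$ states of two different heavy quarks through relative order $v^2$, including its $q^2$ dependence, Eq.~(\ref{F}). We have also obtained the Dalitz width in closed form at next-to-leading order in QED, Eqs.~(\ref{Rp}) and (\ref{Gee}). Together with the lattice amplitude for $J/\psi\to\eta_c\gamma$, these give $\Gamma(B_c^*\to B_ce^+e^-)=0.38(7)$~eV and $\Gamma(B_c^*\to B_c\gamma)=72(13)$~eV. The Dalitz width is twice the latest published value, and about $35\%$ above it once that value is rescaled to the measured mass.

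The ratio of the two widths has a theoretical error of two parts in $10^4$ and is now limited by the $B_c^*$ mass. The absolute widths are limited by the omitted $v^4$ terms, whose size we have estimated but not calculated. A lattice determination of $F_{B_c}(0)$ would test Eq.~(\ref{transfer}) directly. A search for $B_c(2S)\to B_c^*\gamma$ would test the large hindered amplitude found here.

\appendix
\section{RADIAL MATRIX ELEMENTS}

The spin-averaged $2S$--$1S$ spacings of $c\bar c$, $c\bar b$ and $b\bar b$ are $605$, $575$ and $572$~MeV. A spacing independent of $\mu$ characterizes the potential $V=C\ln r+{\rm const}$ \cite{QR}, which we use to estimate the correction terms. Equation~(\ref{virial}) then gives $\langle T\rangle=C/2$ in every state.

The Feynman-Hellmann relation $dE/d\ln\mu=-\langle T\rangle$ implies, for the spin-averaged ground states,
\begin{equation}
\bar M_{c\bar b}-\frac12(\bar M_{c\bar c}+\bar M_{b\bar b})=\langle T\rangle\ln\frac{m_c+m_b}{2\sqrt{m_cm_b}} .
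\end{equation}
With Eq.~(\ref{atlas}) the left side is $66$~MeV, and the logarithm is $0.179$. Hence $\langle T\rangle=0.37$~GeV, in agreement with the value $C=0.73$~GeV fitted to quarkonium spacings \cite{QR}. For a power-law potential $\langle T\rangle$ scales like the level spacing. The $5\%$ difference between the first two spacings above thus gives an error of $0.02$~GeV on $\langle T\rangle_{B_c}-\langle T\rangle_\psi$.

To estimate $\xi$ we use the quarkonium $1P$ levels. There $H_{LS}=a_{LS}\,\bm L\cdot\bm S$, with $a_{LS}=\langle(4W-V')/r\rangle/2m^2$. Put $y=\langle r^{-2}\rangle/\langle p^2\rangle$. This equals $4/15$ for an oscillator and $1/3$ for a Coulomb potential, and we take the intermediate value $0.30$. Replacing $W/V'$ by its average $\xi$ gives
\begin{equation}
a_{LS}=\frac{5M_2-3M_1-2M_0}{12}=(4\xi-1)\,\frac{y\langle T\rangle^2}{m},
\end{equation}
where $M_J$ are the $^3P_J$ masses. The measured values, $35.0$~MeV for $\chi_c$ and $13.7$~MeV for $\chi_b$, give $\xi=0.55$ and $0.65$. The $B_c$ ground state is close in size to the $\chi_b$, so we adopt $0.65$. The error $0.20$, twice the difference between the two values, allows for the change from a $P$ wave to an $S$ wave.

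The remaining matrix elements are bounded by sum rules of the kind used in Ref.~\cite{BM}. Let $\omega_P$ and $\omega_n$ be the excitation energies of the $1P$ and $nS$ levels. For the logarithmic potential $\omega_P=0.60\,C$, $\omega_2=0.803\,C$ and $\omega_3=1.245\,C$ \cite{QR}. The uncertainty relation and the dipole sum rule give
\begin{equation}
\frac{9}{4\mu C}\le\langle r^2\rangle_{11}\le\frac{3}{2\mu\omega_P},
\label{r2}
\end{equation}
which is $2.8$--$3.1$~GeV$^{-2}$ for the $B_c$.

For $n>1$ we have $\langle rV'\rangle_{1n}=0$, so Eq.~(\ref{virial}) gives $\langle r^2\rangle_{1n}=-4T_{1n}/\mu\omega_n^2$. Two sum rules follow. The ground-state energy of $\lambda T+V$ is $(C/2)\ln\lambda+{\rm const}$, which we compare with second-order perturbation theory in $\lambda-1$. The double commutator $[r^2,[H_0,r^2]]=4r^2/\mu$ gives the second:
\begin{equation}
\sum_{n>1}\frac{T_{1n}^2}{\omega_n}=\frac C4,\qquad
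\sum_{n>1}\frac{T_{1n}^2}{\omega_n^3}=\frac{\mu\langle r^2\rangle_{11}}{8}.
\end{equation}
Keeping only $n=2$ in the second sum bounds $T_{12}^2$ from above. Subtracting $\omega_3^{-2}$ times the first sum makes every term with $n\ge3$ nonpositive, so
\begin{equation}
\frac{T_{12}^2}{\omega_2^3}\Big(1-\frac{\omega_2^2}{\omega_3^2}\Big)\ge\frac{\mu\langle r^2\rangle_{11}}{8}-\frac{C}{4\omega_3^2}.
\end{equation}
With Eq.~(\ref{r2}) these bounds give $0.32\le|T_{12}|/C\le0.41$.

The product of the $1S$ and $2S$ radial functions changes sign once, from positive to negative, and integrates to zero. Every increasing function of $r$ therefore has a negative matrix element between them. In particular $\langle r^2\rangle_{12}<0$, so $T_{12}>0$, and we use $T_{12}=0.27(3)$~GeV.

Finally, we assume that $rW$ decreases from $C$ at short distance, where one-gluon exchange holds, and remains nonnegative. Then $0\le\langle rW\rangle_{12}\le C/2$. In Eq.~(\ref{hind}) we take the midpoint of this interval, with a $100\%$ error.

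\end{document}
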